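\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{{\mathbf E}\,}

\begin{document}

\title{THIN MONODROMY OF CALABI--YAU COMPLETE INTERSECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper determines the monodromy group of the Picard--Fuchs equation in
Givental's mirror theorem for all but a vanishing proportion of Calabi--Yau
projective complete intersections.

Let $X\subset {\mathbb C}P^{N-1}$ be such a complete intersection, of
multidegree $(l_1,\dots,l_r)$ with $l_i\ge 2$ and $l_1+\dots+l_r=N$. Put
$m=N-r=\dim X+1$. The numbers $l_i-1$ form a partition of $m$, so in dimension
$m-1$ there are $p(m)$ families, where $p$ is the partition function. By
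\cite[Corollary 11.8]{G}, the quantum differential equation of $X$ is
equivalent to
\begin{equation}\label{PF}
\Big(\frac d{dt}\Big)^m s=l_1\cdots l_r\,e^t\prod_{i=1}^r\prod_{j=1}^{l_i-1}
\Big(l_i\frac d{dt}+j\Big)s .
\end{equation}
The monodromy group $\Gamma$ of (\ref{PF}), taken in the variable $e^t$, lies
in $GL_m(\Z)$. Its Zariski closure ${\bf G}$ is $Sp_m$ for even $m$ and $O_m$
for odd $m$. One calls $\Gamma$ {\em arithmetic} if it has finite index in
${\bf G}(\Z)$, and {\em thin} otherwise. The question of which case occurs was
raised for threefolds in \cite{CYY} and for hypergeometric groups in general by
Sarnak \cite{Sa}. We prove in Section 5 the following

\st{Theorem.} {\em For all but $o(p(m))$ of the $p(m)$ families of
Calabi--Yau complete intersections of dimension $m-1$, the group $\Gamma$ is
thin. More precisely, it is free of rank two if $m$ is even, and it is the free
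product $\Z*\Z/2$ if $m$ is odd.}

\bigskip

Thus for a typical $X$ the local monodromies satisfy no relations, except that
the square of a reflection is the identity. We also show that $\Gamma$ is thin
for intersections of quadrics of every dimension $\ge3$, and that any
multidegree becomes thin after sufficiently many quadrics are added to it.

Of the five families of threefolds, four are thin by Brav and Thomas \cite{BT},
and the intersection of two cubics is arithmetic by Singh \cite{Si} (see also
\cite{SV}). Many individual groups with $m=5,6$ were treated with computer
assistance in \cite{BN,BDN}. Filip and Fougeron \cite{FF} found an infinite
family of thin groups with $m=4$. The thin hypergeometric groups of unbounded
size found by Fuchs, Meiri and Sarnak \cite{FMS} lie in groups of real rank one,
whereas the real rank of ${\bf G}$ is $\lfloor m/2\rfloor$. As far as I know,
no published result decides the question for (\ref{PF}) in unbounded dimension.

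The theorem falls short of a classification. It leaves out some multidegrees,
among them the hypersurfaces, and it gives no rate of convergence. It concerns
the global structure of Givental's equations and does not extend the mirror
theorem to new manifolds.

The idea of enlarging $\Gamma$ by an involution and playing ping-pong with cones
comes from \cite{BT,FF}. Here the cones are defined by a positivity property of
the Hilbert series of $X$, which is familiar in the theory of Koszul algebras
\cite{PP}. In Sections 1--3 we show that this property, together with twelve
spare quadrics, implies thinness. In Section 4 we derive it from estimates on the
Taylor coefficients of two power series. Section 5 proves these estimates for
typical multidegrees.

\section{The monodromy group}

Put $g(x)=\prod_i(1+x+\dots+x^{l_i-1})$ and $\e=(-1)^m$. The Hilbert series
of $X$ is
\[ H(x)=\frac{\prod_i(1-x^{l_i})}{(1-x)^N}=\frac{g(x)}{(1-x)^m},
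\qquad H(1/x)=\e H(x). \]
Let $V$ be the space of functions $u=P(x)/(1-x)^m$, where $P$ is a real
polynomial of degree $<m$. Define operators on $V$ and a vector $v\in V$ by
\begin{equation}\label{AB}
Au=\frac{u-u(0)}x,\quad Bu=\frac{u(0)H-u}x,\quad
\iota u=\frac{u(1/x)}x,\quad v=\frac{H-1}x .
\end{equation}
On numerators, $A$ is division by $x$ modulo $(1-x)^m$, and $-B$ is division by
$x$ modulo $g$. By Levelt's theorem \cite[Theorem 3.5]{BH}, $\Gamma$ is
generated by the companion matrices of $(x-1)^m$ and $g$. Hence
$\Gamma=\langle A,-B\rangle$. The operator $A$ is a single unipotent Jordan
block, so $\Gamma$ is primitive and is infinite modulo scalars. The above
description of ${\bf G}$ is then \cite[Theorem 6.5]{BH}.

Direct substitution gives $\iota^2=1$, $\iota A\iota=A^{-1}$,
$\iota B\iota=B^{-1}$ and
\[ Au+Bu=u(0)v,\quad \iota v=\e H-1,\quad A\iota v=\e v,\quad B\iota v=-v. \]
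Therefore $a=\iota A$ and $a'=-\iota B$ are involutions, and their product
$T=a'a=-B^{-1}A$ is given by $Tu=u+u(0)\,\iota v$. This is a transvection if
$\e=1$ and a reflection if $\e=-1$. Let $D$ be the abstract dihedral group
on the generators $a,a'$, infinite if $\e=1$ and of order four if $\e=-1$.

We call {\em moves} the following linear maps, where $k$ is an integer:
\begin{align*}
\text{\em steps:}\quad & u\mapsto Lu+k\,u(0)v, && L\in\{A,B\},\ k\ge0;\\
\text{\em turns:}\quad & u\mapsto k\,u(0)v\pm\iota u, && k\ge1 .
\end{align*}

\st{Proposition 1.1.} {\em Suppose that $u(0)$ is unbounded along every infinite
sequence of moves starting at $u=v$. Then $\Gamma$ is the free product
$\langle A\rangle*\langle T\rangle$. If $m\ge4$, it is thin.}

\medskip
\pf For $d\in D$ with $d\ne1$, the operator $\iota d$ is a move up to sign.
Indeed, if $\e=1$ then
\[ \iota T^ku=\iota u+k\,u(0)v,\qquad
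\iota aT^ku=Au+k\,u(0)v=-Bu+(k+1)u(0)v. \]
If $\e=-1$, the three operators in question are $A$, $-B$ and
$u\mapsto \iota u+u(0)v$.

Hence every product $(\iota d_1)\cdots(\iota d_j)$ with $j\ge1$ and all
$d_i\neq1$ has infinite order on $V$. Taking $j=1$, we see also that $\iota$ and
the elements $d\ne1$ act non-trivially, because $\iota$ and $a$ are
involutions. Every non-trivial element of $D*\langle\iota\rangle$ is conjugate
to an element of one of these three kinds. So this group acts faithfully. Its
subgroup of words of even length in $a,a',\iota$ is
$\langle A\rangle*\langle T\rangle$, and this subgroup is $\Gamma$ because
$-B=AT^{-1}$.

The group ${\bf G}({\mathbb R})$ contains a unipotent Jordan block of size $m$,
so it has real rank $\lfloor m/2\rfloor$. For $m\ge4$ the lattice
${\bf G}(\Z)$ therefore has Kazhdan's property (T), and its subgroups of finite
index have finite abelianization \cite[Chapter 1]{BHV}. But $\Gamma$ maps onto
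$\Z$. \qed

\section{Positive series}

Let $F\in{\mathbb R}[[x]]$ with $F(0)=1$. Formulas (\ref{AB}), with $F$ in place
of $H$, define operators $A,B_F$ on ${\mathbb R}[[x]]$ and a series $v_F$. They
satisfy $Au+B_Fu=u(0)v_F$. Consider the convex cone
\[ K_F=\{u:\ (wu)(0)\ge0\ \text{for every word $w$ in $A$ and $B_F$}\}. \]
The empty word is allowed and inverses are not. The cone is invariant under $A$
and $B_F$, and its elements have non-negative coefficients.

We call $F$ {\em positive} if $v_F\in K_F$. In this case $1$ and $F$ also belong
to $K_F$, since $A1=B_FF=0$ and $B_F1=AF=v_F$.

Suppose that $F=F_1\cdots F_n$ and $u=\sum_iF_1\cdots F_{i-1}u_i$. We say that
$u$ has the {\em components} $u_i$; they need not be unique. Then
$u(0)=\sum u_i(0)$, and $v_F$ has the components $v_{F_i}$. The operators act on
components by
\begin{equation}\label{chain}
A:\ u_i\mapsto Au_i+v_{F_i}\sum_{j>i}u_j(0),\qquad
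B_F:\ u_i\mapsto B_{F_i}u_i+v_{F_i}\sum_{j<i}u_j(0).
\end{equation}
For two factors this is immediate from (\ref{AB}), and the general case follows
by induction. If all $F_i$ are positive, these rules preserve the conditions
$u_i\in K_{F_i}$. So {\em a product of positive series is positive}.

Put $F^*(x)=1/F(-x)$ and $u^*(x)=u(-x)F^*(x)$. Then
\begin{equation}\label{dual}
(B_Fu)^*=Au^*,\qquad (Au)^*=B_{F^*}u^*,\qquad (v_F)^*=v_{F^*}.
\end{equation}
This {\em duality} maps $K_F$ onto $K_{F^*}$. Applied to each component, it
exchanges the two rules (\ref{chain}) and reverses the order of the factors.

\medskip
{\em Control examples.} 1. Put
\[ \omega=\frac1{1-x},\qquad Q=\frac{1+x}{1-x}. \]
We have $A\omega=\omega$, $B_\omega\omega=0$, $v_\omega=\omega$ and
$B_Q\omega=\omega$, $v_Q=2\omega$. So $\omega$ and $Q$ are positive. Adding a
quadric to a multidegree multiplies its Hilbert series by $Q$.

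2. For the arithmetic multidegree $(3,3)$ we have
$H^*=1+6x+15x^2+18x^3+3x^4-24x^5+\dots$, so $H$ is not positive.

\medskip
{\em Remark.} The numbers $(wv_F)(0)$ are the values of the ribbon Schur
functions when the complete symmetric functions are specialized to the
coefficients of $F$. They are non-negative for Hilbert series of Koszul algebras,
and they then define one-dependent random processes
\cite[Chapter 7]{PP}, \cite{BDF}. We will not use these facts.

\section{Twelve quadrics}

\st{Theorem 3.1.} {\em Suppose that $H=Q^{12}H_0$, where $H_0$ is the Hilbert
series of a multidegree and is positive. Then
$\Gamma=\langle A\rangle*\langle T\rangle$, and $\Gamma$ is thin.}

\medskip
\pf Let $V_0,B_0,v_0,K$ be the space, operator, vector and cone attached to
$H_0$. The involution $\iota$ does not preserve $K$. We measure the resulting
errors by the convex symmetric set
\[ J=\Big\{\sum_{d\ge0}x^d(p_d-q_d):\ p_d,q_d\in K,\ \ p_d(0)+q_d(0)\le1\Big\}.\]
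For $j\in J$ and $L\in\{A,B_0\}$ we have
\begin{equation}\label{J}
|j(0)|\le1,\qquad Lj+v_0\in K+J .
\end{equation}
To see the second statement, write $j=p_0-q_0+xj'$ with $j'\in J$. Then
$L(xj')=\pm j'$ and $Lp_0\in K$. If $L'$ is the other operator of the pair, then
$v_0-Lq_0=(1-q_0(0))v_0+L'q_0\in K$.

We also record that for $z\in V_0$
\begin{equation}\label{iota}
\iota Az=x\,\iota z-z(0),\quad \iota B_0z=\pm z(0)H_0-x\,\iota z,\quad
\iota v_0=\pm H_0-1 .
\end{equation}

Factor $H$ as six copies of $Q$, then $H_0$, then six more copies of $Q$.
Consider vectors $u$ with the components
\[ c_1\omega,\dots,c_6\omega,\ z,\ c_7\omega,\dots,c_{12}\omega\qquad
(c_i\in{\mathbb R},\ z\in V_0). \]
The substitution $x\mapsto1/x$ changes each factor of $H$ at most by a sign, and
$\iota\omega=-\omega$. So $\iota$ replaces $c_i$ by $\pm c_i$ and $z$ by
$\iota z$. Put $S=\sum c_i$ and $\mu=u(0)=S+z(0)$. We claim that the moves
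preserve the following condition: there is $\tau\ge2$ such that
\begin{equation}\label{inv}
c_i\ge\tau\ \text{ for all } i,\qquad z\in K+6\tau J,\qquad \iota z\in3SJ .
\end{equation}
The condition holds for $u=v$, where $c_i=2$ and $z=v_0$. It implies
\[ z(0)\ge-6\tau,\qquad \mu\ge S/2,\qquad \mu\ge c_i . \]
Below, primes denote the data after a move.

{\em Steps.} Take $L=A$; the case $L=B$ is the same with the two groups of six
exchanged. Put $S_+=c_7+\dots+c_{12}\ge6\tau$, so that $z(0)+S_+\ge0$. By
(\ref{chain}) no $c_i$ decreases, $c_{11}$ increases by at least $2\tau$, and
\[ S'\ge S+12\,(z(0)+S_+)+24k\mu,\qquad z'=Az+(S_++k\mu)v_0 . \]
By (\ref{J}), $z'\in K+6\tau J$. By (\ref{iota}), $\iota z'$ is $x\,\iota z$ plus
a linear combination of $1$ and $H_0$. The absolute values of the coefficients
in this combination add up to at most
\[ |z(0)|+2S_++2k\mu\le(z(0)+S_+)+3S_++2k\mu\le3S'. \]
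Hence $\iota z'\in3S'J$, and (\ref{inv}) holds with $\tau'=\tau$.

{\em Turns.} Put $\tau'=k\mu\ge\tau$. Then $c_i'=2k\mu\pm c_i\ge\tau'$, and so
$S'\ge12k\mu\ge6S$. Since $3S\le6\tau'$, we have
\[ z'=k\mu v_0\pm\iota z\in K+6\tau'J . \]
Write $z=\kappa+6\tau j$ with $\kappa\in K$ and $j\in J$. Then
$\kappa(0)\le z(0)+6\tau$, so $z\in(z(0)+12\tau)J\subset\mu J$. Therefore
\[ \iota z'=k\mu\,\iota v_0\pm z\in(2k+1)\mu J\subset3S'J . \]

This proves the claim. Each move increases $S$ by at least $4$, and
$\mu\ge S/2$. So Proposition 1.1 applies. \qed

\st{Corollary 3.2.} {\em For an intersection of $m\ge4$ quadrics, $\Gamma$ is
thin.}

\medskip
\pf Here $H=Q^m$, and we run the same argument with $m$ components $c_i\omega$
and no component $z$. A step decreases no $c_i$ and increases one of them by at
least $4$. A turn replaces $c_i$ by $2kS\pm c_i\ge S$. \qed

\section{A criterion of positivity}

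Let $Y=\sum y_kx^k$ be holomorphic in the unit disc, with real coefficients and
$y_0=1$. Denote by $I(\rho)\ge1$ the mean value of $|Y|$ on the circle
$|x|=\rho$. Given $C,b\ge1$, we call $Y$ {\em $(C,b)$-regular} if for every
$k\ge0$ there is a radius $\rho=\rho_k$ such that
\[ \frac{k+1}{k+1+b}\le\rho<1,\qquad I(\rho)\le Cy_k\rho^k . \]
In other words, the coefficients are positive and Cauchy's estimate for them is
sharp up to the factor $C$.

\st{Theorem 4.1.} {\em Suppose that $Y$ has no zeros in the unit disc, and that
$Y$ and $Y^*$ are $(C,b)$-regular. Let $F$ be a positive series such that for all
$i\ge1$ the $i$-th coefficients of $F$ and $F^*$ are at least $Mi$, where
$M\ge3000\,C^3b$. Then $FYF$ is positive.}

\medskip
\pf For $z=\sum z_ix^i$ holomorphic in the disc put
\[ \|z\|=\sup_{|x|<1}\frac{|z(x)|}{1+|Y(x)|}. \]
We have $\|Y\|\le1$. The duality for $Y$ carries this norm to the corresponding
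norm for $Y^*$. We first prove that
\begin{equation}\label{norm}
|z_k|\le2Cy_k\|z\|\quad(k\ge0),\qquad \|A^kz\|\le9Ck\,y_k\|z\|\quad(k\ge1).
\end{equation}
Let $\|z\|=1$, $\rho=\rho_k$ and $I=I(\rho)$. Cauchy's estimate gives
$|z_i|\le2I\rho^{-i}$ for all $i$, whence the first inequality. If
$|x|\le\rho k/(k+1)$, summation of the series gives
$|A^kz(x)|\le2(k+1)I\rho^{-k}$. For larger $|x|$ we have $|x|^{-j}\le e\rho^{-j}$
whenever $j\le k$, and
\[ |A^kz(x)|=\Big|x^{-k}z(x)-\sum_{i<k}z_ix^{i-k}\Big|
\le e\rho^{-k}(1+|Y(x)|)+2ekI\rho^{-k}. \]
Thus $\|A^kz\|\le9kI\rho^{-k}$, which proves (\ref{norm}).

Next, let $h_j$ be the $j$-th coefficient of $(F-1)Y$. We claim that
\begin{equation}\label{gain}
h_j\ge200\,C^2j\,y_j\qquad(j\ge1).
\end{equation}
Put $i=\lceil j/(2b)\rceil$ and $\rho=\rho_{j-i}$. Since $j-i+1\ge j/2$, we have
$\rho\ge(1+2b/j)^{-1}$. If $j\le2b$ then $i=1$ and $\rho\ge j/(4b)$. If $j>2b$
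then $j/(2b)\le i\le j/b$ and $\rho^i\ge e^{-2}$. In both cases
$i\rho^i\ge j/(15b)$. Moreover $y_j\le I(\rho)\rho^{-j}\le Cy_{j-i}\rho^{-i}$.
Hence
\[ h_j\ge Mi\,y_{j-i}\ge\frac{Mj\,y_j}{15bC}, \]
which gives (\ref{gain}).

Now consider components $(u_1,z,u_3)$ for the factorization $F\cdot Y\cdot F$,
with $u_1,u_3\in K_F$. Call the triple {\em ready for $A$} if
$\|z\|\le u_3(0)/(4C)$, and {\em ready for $B$} if $\|z\|\le u_1(0)/(4C)$.

Apply $A^k$, $k\ge1$, to a triple ready for $A$. Let $s_i\ge0$ be the
coefficients of $u_3$, and let $w_i$ be those of $z+Yu_3$. By (\ref{norm}),
$|z_i|\le y_is_0/2$. So $w_i$ is at least half of the $i$-th coefficient of
$Yu_3$, and in particular $w_i\ge0$. By (\ref{chain}), the new components are
\[ u_1'=A^ku_1+\sum_{i<k}w_iA^{k-i}F,\qquad
z'=A^kz+\sum_{i<k}s_iA^{k-i}Y,\qquad u_3'=A^ku_3 . \]
We see that $u_1',u_3'\in K_F$, and that the total value at $0$ is
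$u_1'(0)+w_k\ge0$. Put $\Sigma=\sum_{i<k}s_i(k-i)y_{k-i}$. Then (\ref{gain}) and
(\ref{norm}) give
\[ u_1'(0)\ge\frac12\sum_{i<k}s_ih_{k-i}\ge100\,C^2\Sigma,\qquad
\|z'\|\le12\,C\,\Sigma . \]
So the new triple is ready for $B$. By the duality (\ref{dual}), $B^k$ takes a
triple ready for $B$ to a triple ready for $A$, again with non-negative total
value at $0$.

The series $FYF$ has the components $(0,0,F)$, which are ready for $A$, and
$v_{FYF}=A(FYF)$. Any word applied to $v_{FYF}$ is therefore a succession of the
runs just considered. \qed

\st{Corollary 4.2.} {\em Every multidegree becomes thin when any sufficiently
large number of quadrics is added to it.}

\medskip
\pf Let $H_1$ be its Hilbert series and $r$ its length, and put $Y=Q^{r+2}H_1$.
The series $1/((1-x)(1\pm x^l))$ have non-negative coefficients, so $Y$ and $Y^*$
have positive coefficients. Each of them has a pole of some order $d\ge2$ at
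$x=1$. Its other poles lie on the unit circle and have smaller order. Its $k$-th
coefficient is thus asymptotic to a positive multiple of $k^{d-1}$, while
$I(\rho)=O(k^{d-1})$ for $\rho=(k+1)/(k+2)$. So both series are $(C,1)$-regular
for some $C$.

The coefficient of $x^{i-1}$ in $Q^2$ is at least $i$. Hence $F=F^*=Q^{M+2}$
satisfies the hypothesis of Theorem 4.1 for a large integer $M$. It follows that
$Q^jH_1$ is positive for all large $j$, and Theorem 3.1 applies. \qed

\section{Typical multidegrees}

Corollary 4.2 does not reach a typical multidegree. In a typical multidegree the
quadrics form a vanishing fraction of the equations, and the role of $F$ has to
be played mostly by the variables of the ambient space.

Denote by $a_l$ the number of degrees equal to $l$, by $r_q$ the number of
degrees divisible by $q$, and by $R$ the number of even degrees not exceeding
$N^{1/10}$.

\st{Theorem 5.1.} {\em Consider a sequence of multidegrees with $N\to\infty$
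such that

(a) $r\le N^{3/5}$ and $r=O(R)$;

(b) $\sum_l l\,a_l^2=o(R^2)$;

(c) $a_2\ge16$, and $r_2\ge r_q+18$ for all $q\ge3$.

\noindent Then for all but finitely many of its terms,
$\Gamma=\langle A\rangle*\langle T\rangle$ and $\Gamma$ is thin.}

\medskip
We deduce this from the following lemma, which is proved at the end of the
section. Choose an integer $\beta\equiv N\pmod2$ with $|\beta-N^{9/10}|\le1$,
and put
\[ Y=(1-x)^{-\beta}\,{\prod_i}'(1-x^{l_i}), \]
where the prime means that sixteen quadrics are left out.

\st{The Main Lemma.} {\em There is a constant $C$ such that $Y$ and $Y^*$ are
$(C,4\beta)$-regular for all but finitely many terms of the sequence.}

\medskip
\noindent{\em Proof of Theorem 5.1.} Put $M=(N-32-\beta)/2$ and
$F=Q^2\omega^M$. Then $F$ is positive and $F^*=Q^2(1+x)^M$. The $i$-th
coefficients of both are at least $Mi$. Since $M/\beta\to\infty$, Theorem 4.1
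shows that $H_0=FYF$ is positive for large $N$. This $H_0$ is the Hilbert series
of the multidegree with twelve quadrics left out, so Theorem 3.1 applies. \qed

\noindent{\em Proof of the theorem in the introduction.} We use the second
moment method; for the number $r$ the result goes back to Erd\H os and Lehner
\cite{EL}. Choose a partition $\{l_i-1\}$ of $m$ uniformly at random. Put
$\gamma=\pi/\sqrt6$ and $\pi_k=p(m-k)/p(m)$. The Hardy--Ramanujan formula
$p(m)\sim e^{2\gamma\sqrt m}/(4\sqrt3\,m)$ \cite{HR} gives, uniformly in $k$,
\[ \pi_k=(1+o(1))\,e^{-\gamma k/\sqrt m}\quad(k\le m^{2/3}),\qquad
\pi_k=O\big(e^{-\gamma k/(2\sqrt m)}\big)\quad(k\ge0). \]
For $l\ne l'$, the probability that $a_l\ge i$ and $a_{l'}\ge j$ is
$\pi_{i(l-1)+j(l'-1)}$. Put $\nu_l=1/(e^{\gamma(l-1)/\sqrt m}-1)$. Summing over
$i$ and $j$ we obtain, uniformly in $l\ne l'$,
\begin{gather*}
\Ex a_l=(1+o(1))\nu_l+O(m^{-10}),\qquad \Ex a_l^2=O(m/l^2),\\
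\Ex a_la_{l'}=(1+o(1))\nu_l\nu_{l'}+O(m^{-10}).
\end{gather*}

Let $\Omega=\sqrt m\,\log m/(2\gamma)$. The sum of $\nu_l$ over the multiples
$l\ge2$ of a fixed $q\ge1$ is asymptotic to $\Omega/q$. The sum over even
$l\le m^{1/10}$ is asymptotic to $\Omega/10$. By Chebyshev's inequality,
$r/\Omega\to1$ and $r_q/\Omega\to1/q$ in probability, and $R\ge\Omega/11$ with
probability tending to $1$. Also $\Ex r_q^2=O(\Omega^2/q^2)$ uniformly in $q$.
So the probability that $r_q>0.4\,\Omega$ for some $q>q_0$ is $O(1/q_0)$.
Finally, $\Ex\sum l\,a_l^2=O(m\log m)$, and $a_2\ge16$ with probability
$\pi_{16}\to1$.

Hence all but $o(p(m))$ multidegrees satisfy
\begin{gather*}
r\le2\Omega,\qquad R\ge\Omega/11,\qquad \sum l\,a_l^2\le m(\log m)^{3/2},\\
a_2\ge16,\qquad r_2\ge0.45\,\Omega,\qquad \max_{q\ge3}r_q\le0.4\,\Omega .
\end{gather*}
Any sequence of such multidegrees with $m\to\infty$ eventually satisfies
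(a)--(c). By Theorem 5.1, the conclusion fails for only finitely many of them.
\qed

{\em Remark.} Identify $u=\sum\chi(E(j))x^j$ with the Hilbert polynomial of a
complex $E$ of coherent sheaves on $X$. Then $A$ is induced by tensoring with
${\cal O}(1)$, and $T$ or its inverse by the spherical twist in ${\cal O}_X$.
This is Kontsevich's interpretation of the monodromy \cite{Ho}. So for almost all
$X$ of odd dimension these two autoequivalences generate a free group, and this
group already acts faithfully on cohomology.

\bigskip
\noindent{\em Proof of The Main Lemma.}

From now on $r,R,r_q,a_l$ refer to the shortened list of degrees, and $N$ is
unchanged. Conditions (a) and (b) still hold, $R\to\infty$ by (b), and
$r_2\ge r_q+2$ for $q\ge3$. The letter $c$ denotes positive absolute constants.

Let $\Phi=\sum y_kx^k$ be one of the two series $Y$, $Y^*$. Suppose that the
lemma fails for $\Phi$. Then along a subsequence there are indices $k=k(N)$ for
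which the best constant in the definition of regularity tends to infinity; we
count it as infinite if $y_k\le0$. We may assume that $k$ is constant or that
$k\to\infty$. In each case we find a permitted $\rho$ for which $y_k>0$ and
$I(\rho)/(y_k\rho^k)$ is bounded, which is a contradiction.

If $k$ is constant, take $\rho=(k+1)/\beta$. This works because
$\Phi(x/\beta)\to e^x$ uniformly on compact sets.

Suppose that $k\to\infty$. We use the saddle point method, as in \cite{Ha}. Write
$x=\rho e^{i\theta}$ with $|\theta|\le\pi$, and put $\delta=1-\rho$,
$\partial=x\,d/dx$ and $\varphi_j=\partial^j\log\Phi$. For all $l,j\ge1$,
\begin{equation}\label{der}
|\partial^j\log(1\pm x^l)|\le l\sum_{i\ge1}(li)^{j-1}\rho^{li}
\le j\sum_{n\ge1}n^{j-1}\rho^n\le\frac{j!\,\rho}{\delta^j}.
\end{equation}
Here we compared the $i$-th term with the block $l(i-1)<n\le li$.

Since $\Phi$ has a pole at $1$, we can choose $\rho$ with $\varphi_1(\rho)=k$. By
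(\ref{der}), $k\le2\beta\rho/\delta$. Thus
$\rho\ge k/(k+2\beta)\ge(k+1)/(k+1+4\beta)$, so this radius is permitted. It also
follows that $\beta\rho\to\infty$.

It suffices to find $\sigma\to\infty$ such that
\begin{gather}
\varphi_2(\rho)=O(\sigma^2),\qquad
\sup_{|\theta|\le1}|\varphi_3(x)|=o(\sigma^3),\label{major}\\
\frac{|\Phi(x)|}{\Phi(\rho)}\le\frac1{1+c\sigma^2\theta^2}
\qquad(|\theta|\le\pi).\label{minor}
\end{gather}
Indeed, pass to a subsequence on which $\varphi_2(\rho)/\sigma^2$ has a limit
$\alpha$. By (\ref{minor}), $\alpha>0$. With $\theta=w/\sigma$, the function
$e^{-ik\theta}\Phi(x)/\Phi(\rho)$ tends pointwise to $e^{-\alpha w^2/2}$, and it
is dominated by $1/(1+cw^2)$. So its integral and the integral of its absolute
value have the same positive limit. This says that $I(\rho)/(y_k\rho^k)\to1$.

\medskip
{\em The series $Y$.} Put $\sigma^2=\beta\rho/\delta^2$. Then (\ref{major})
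follows from (\ref{der}) and $\beta\rho\to\infty$. The series $Y$ is
$(1-x)^{-(\beta-r)}$ times a polynomial with non-negative coefficients. Hence
\[ \frac{|Y(x)|}{Y(\rho)}\le
\Big(1+\frac{4\rho\sin^2(\theta/2)}{\delta^2}\Big)^{-(\beta-r)/2}, \]
which gives (\ref{minor}).

\medskip
{\em The series $Y^*$.} Now
\[ \Phi=\frac{(1+x)^\beta}{\prod_i(1-(-x)^{l_i})},\qquad\text{and we put}\quad
\sigma^2=\beta\rho+\frac{R\rho}{\delta^2}. \]
For $|\theta|\le1$ and $j=2,3$ we have $\varphi_j=O(\beta\rho+r\rho/\delta^j)$.
Also $\sigma^2\delta^2\ge\min(\beta\rho/4,R/2)\to\infty$. Together with $r=O(R)$,
this proves (\ref{major}). To prove (\ref{minor}) we use the inequality
\begin{equation}\label{bos}
\frac{|1+x|}{1+\rho}\le e^{-c\rho\theta^2}
\end{equation}
and distinguish three cases. We will also use that
\begin{equation}\label{elem}
|1-w|\ge\max\big(1-|w|,\ |\arg w|/\pi\big)\qquad(|w|\le1).
\end{equation}

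{\em Case 1: $\delta\ge N^{-1/10}$.} Here $r/\delta^2=o(\beta)$, so
$\sigma^2\sim\beta\rho$. The logarithm of the modulus of the denominator of
$\Phi$ is an even function of $\theta$. By (\ref{der}), it differs from its value
at $\theta=0$ by at most $r\rho\theta^2/\delta^2=o(\beta\rho\theta^2)$. So
(\ref{minor}) follows from (\ref{bos}).

\medskip
{\em Case 2: $\delta<N^{-1/10}\le|\theta|$.} Put $g_l(y)=(1-y^l)/(1-y)$ and
$y=-x$, so that $\Phi=(1+x)^{\beta-r}/\prod_ig_{l_i}(y)$. We have
$g_l(-\rho)\le l\delta$ for even $l$, and $g_l(-\rho)\le1$ for odd $l$. Hence
\[ \prod_ig_{l_i}(-\rho)\le N^r\delta^{r_2}. \]
Let $\zeta$ be an $l$-th root of unity nearest to $y$. By (\ref{elem}),
\[ |1-y^l|\ge\max\big(\delta,\ |\arg(y/\zeta)|/\pi\big)\ge|y-\zeta|/5. \]
So $|g_l(y)|\ge1/5$ if $\zeta=1$, and $|g_l(y)|\ge|y-\zeta|/10\ge\delta/10$
otherwise.

Distinct roots of unity of order $\le N$ are at least $4/N^2$ apart. Thus at most
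one of them lies at distance less than $2/N^2$ from $y$. That root is not $-1$,
because $|y+1|\ge|\theta|/\pi$. If it has order $q\ge3$, it is a root of
$r_q\le r_2-2$ of the factors. Therefore
\[ \prod_i|g_{l_i}(y)|\ge(5N^2)^{-r}\delta^{r_2-2}. \]
With (\ref{bos}) we obtain
\[ \frac{|\Phi(x)|}{\Phi(\rho)}\le e^{-cN^{7/10}}(5N^3)^r\delta^2 . \]
This implies (\ref{minor}), since $r\le N^{3/5}$ and $\sigma^2\le N/\delta^2$.

\medskip
{\em Case 3: $\delta<N^{-1/10}$ and $|\theta|<N^{-1/10}$.} We may assume that
$\theta>0$. Put $\Lambda=\log(1+\theta^2/\delta^2)$.

An even degree $l$ contributes the factor $(1-\rho^l)/|1-x^l|\le1$ to
$|\Phi(x)|/\Phi(\rho)$. If $l\le N^{1/10}$, then $\rho^l\ge1/4$ and
$l\theta\le1$, so
\[ \frac{|1-x^l|^2}{(1-\rho^l)^2}=1+\frac{4\rho^l\sin^2(l\theta/2)}{(1-\rho^l)^2}
\ge1+\frac{\theta^2}{\pi^2\delta^2}\ge e^{\Lambda/\pi^2}. \]
Thus the even degrees together contribute at most $e^{-R\Lambda/20}$.

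An odd degree $l$ contributes $e^{\psi_l}$, where
$\psi_l=\log\big((1+\rho^l)/|1+x^l|\big)\ge0$. We claim that
\begin{equation}\label{psi}
\sum_{l\le N}\frac{\psi_l^2}l=O(\Lambda^2).
\end{equation}
If $l\theta\le1$ or $l\delta\ge1$, then $|1+x^l|\ge1/2$, and so
\[ \psi_l\le8\rho^l\sin^2(l\theta/2)\le8e^{-l\delta}\min(1,l^2\theta^2). \]
When $\theta\le\delta$, every $l$ is of this kind, and the sum in (\ref{psi}) is
$O(\theta^4/\delta^4)=O(\Lambda^2)$. When $\theta>\delta$, we have
$\Lambda\ge\log2$, and these $l$ contribute $O(1)$.

There remain the $l$ with $1/\theta<l<1/\delta$. Let $d_l$ be the distance from
$l\theta$ to $\pi+2\pi\Z$. By (\ref{elem}),
$|1+x^l|\ge\max\big(\delta/(2\theta),\,d_l/\pi\big)$. Hence $\psi_l=O(\Lambda)$
and $\psi_l\le\log(2\pi/d_l)$. Group these $l$ according to
$j=\lfloor l\theta/2\pi\rfloor$, so that $1/l=O(\theta/(j+1))$. In each group at
most two values of $l$ have $d_l<\theta$. The sum of $\log^2(2\pi/d_l)$ over the
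other values is $O(1/\theta)$. So the group contributes
$O\big((1+\theta\Lambda^2)/(j+1)\big)$. Since $j\le\min(\theta/\delta,N)$, the
total is $O(\Lambda+\theta\Lambda^2\log N)=O(\Lambda^2)$. This proves
(\ref{psi}).

By the Cauchy--Schwarz inequality and (b),
\[ \sum_{l\ \rm odd}a_l\psi_l\le\Big(\sum_l l\,a_l^2\Big)^{1/2}
\Big(\sum_{l\le N}\frac{\psi_l^2}l\Big)^{1/2}=o(R\Lambda). \]
Hence for large $N$
\[ \frac{|\Phi(x)|}{\Phi(\rho)}\le e^{-c\beta\theta^2}
\Big(1+\frac{\theta^2}{\delta^2}\Big)^{-R/40}, \]
and (\ref{minor}) follows. \qed

\end{document}
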